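\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cV{\mathcal V}
\def\id{\mathrm{id}}
\def\vol{\mathrm{vol}}
\def\dist{\mathrm{dist}}
\def\ve{\varepsilon}
\def\p{\partial}

\begin{document}

\title[Nonuniformly hyperbolic diffeomorphisms close to the identity]
{A short construction of volume preserving nonuniformly hyperbolic diffeomorphisms close to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
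Chen, Hu and Yang showed that on a compact connected Riemannian manifold of dimension at least five, every $C^r$ neighborhood of the identity contains a volume preserving nonuniformly hyperbolic diffeomorphism with any prescribed finite or countable number of Bernoulli components. We give a short direct proof. Our diffeomorphism induces an explicit skew product over a linear automorphism of $\TT^2$, for which ergodicity and hyperbolicity are checked by elementary arguments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Main Result}

A volume preserving diffeomorphism is \emph{nonuniformly hyperbolic} if almost no point has a zero Lyapunov exponent. Katok~\cite{K} constructed Bernoulli diffeomorphisms of this kind on all compact surfaces. On manifolds of dimension at least five, Brin~\cite{B} obtained Bernoulli diffeomorphisms with a single zero exponent. Dolgopyat and Pesin~\cite{DP} then gave examples without zero exponents in every dimension at least two, and Hu, Pesin and Talitskaya~\cite{HPT} did the same for flows.

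By a theorem of Pesin~\cite{P}, a nonuniformly hyperbolic diffeomorphism has at most countably many ergodic components. Dolgopyat, Hu and Pesin~\cite{DHP} showed on $\TT^3$ that there can be infinitely many. Hu and Talitskaya~\cite{HT} found such a map $C^1$ close to the identity of a particular four-manifold. In another direction, Berger, Gourmelon and Helfter~\cite{BGH} used renormalization to find diffeomorphisms of tori that are $C^\infty$ close to the identity and preserve an ergodic hyperbolic volume form, which depends on the map. The following theorem of Chen, Hu and Yang~\cite{CHY} confirmed a conjecture of Hu in dimension at least five. Our purpose is to give a simpler proof of it.

\begin{thmx}\label{ThmA}
Let $\cM$ be a compact connected smooth Riemannian manifold, with or without boundary, of dimension $m\ge5$. Given $\ve>0$, $r\in\NN$ and $\ell\in\NN\cup\{\infty\}$, there is a $C^\infty$ diffeomorphism $F$ of $\cM$ such that
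\begin{enumerate}
\item $F$ preserves the Riemannian volume;
\item all Lyapunov exponents of $F$ are non-zero almost everywhere;
\item $F$ has exactly $\ell$ ergodic components, each of them is open mod $0$, and $F$ is Bernoulli on each;
\item $\|F-\id\|_{C^r}\le\ve$.
\end{enumerate}
\end{thmx}

We measure $C^r$ distances through a fixed embedding of the manifold in a Euclidean space. The choice does not affect the statement.

\subsection{Key Reduction and Strategy of Proof}

It is enough to construct one component at a time.

\begin{thmx}\label{ThmB}
Let $U$ be a nonempty connected open subset of a closed Riemannian manifold $\cM$ of dimension $m\ge5$. Given $\ve>0$ and $r\in\NN$, there is a volume preserving $C^\infty$ diffeomorphism $f$ of $\cM$ such that
\begin{enumerate}
\item $f=\id$ outside $U$, and $\|f-\id\|_{C^r}\le\ve$;
\item all Lyapunov exponents of $f$ are non-zero almost everywhere in $U$;
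\item $f|U$ is Bernoulli.
\end{enumerate}
\end{thmx}

We keep the outline of~\cite{CHY}: take a small time map of a suspension flow, and perturb it along a smooth plane field to remove the zero exponent. In~\cite{CHY} the flow comes from~\cite{HPT} and is built on Katok's map. One must then show that pointwise partial hyperbolicity and accessibility survive the perturbation, apply the ergodicity criterion of~\cite{HPT13}, and compute a second variation of the central exponent as in~\cite{DHP}. We need none of these results or steps, for the following reasons.

\begin{itemize}
\item[(i)] Our flow is just a time change of the suspension of a \emph{linear} map. It is made smooth across $\p U$ by writing its generator as a convergent series of compactly supported fields. This replaces all flatness conditions.
\item[(ii)] The perturbed map induces a skew product over a linear automorphism of $\TT^2$. Such a skew product is ergodic as soon as the fiber map over \emph{one fixed point} is ergodic, provided the base dominates the fibers and the fiber map is constant near that point. This replaces accessibility.
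\item[(iii)] The perturbation is spread over a whole fundamental domain, and the linear map is strongly expanding. The sign of the central exponent then follows from an invariant cone and the Taylor expansion of the logarithm.
\end{itemize}

Several ideas are borrowed. The quotient of $\TT^2$ by $\pm\id$ and the slow-down at its singular points are Katok's~\cite{K}. The use of an embedded mapping torus of a toral automorphism is Brin's~\cite{B}, and our embedding lemma is a variant of his and of the extension theorem in~\cite{DLWY}. Studying a map close to the identity through its return map to a thin fundamental domain is central in~\cite{BGH}. The holonomies in Section~\ref{sec:erg} are a standard tool (see~\cite{B75,AV}). The mechanism that removes the zero exponent is due to Shub and Wilkinson~\cite{SW}, and we use it in a form close to that of Baraviera and Bonatti~\cite{BB}.

Apart from textbook facts, the proof quotes only the next two general theorems.

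\begin{thm}[Pesin~\cite{P}; see also~\cite{BP}]\label{thm:Pesin}
Let $f$ be a volume preserving $C^2$ diffeomorphism of a closed Riemannian manifold, and let $\Lambda$ be an invariant set of positive volume on which the Lyapunov exponents are non-zero almost everywhere. If $f^q|\Lambda$ is ergodic for every $q\ge1$, then $f|\Lambda$ is Bernoulli.
\end{thm}

\begin{thm}[Greene--Shiohama~\cite{GS}]\label{thm:GS}
If two positive smooth volume forms on a connected oriented manifold without boundary have the same finite total volume, then some diffeomorphism carries one to the other.
\end{thm}

\section{Theorem~\ref{ThmB} Implies Theorem~\ref{ThmA}}

\subsection{Preliminaries from Differential Topology}

All our embeddings are between manifolds of equal dimension, so an \emph{embedding} means an injective $C^\infty$ local diffeomorphism. The following lemma is of a familiar type (compare~\cite{K,Sch}).

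\begin{lem}\label{lem:full}
Let $\cV$ be a connected Riemannian manifold without boundary, of finite volume and of dimension at least two. Every nonempty open set $O\subset\cV$ has an embedding into $\cV$ whose image has full volume.
\end{lem}

\begin{proof}
Choose increasing compact sets $L_n\subset O$ whose interiors cover $O$. Starting from $g_0=\id$ and $K_0=\emptyset$, we construct diffeomorphisms $g_n$ of $\cV$ and compact sets $K_n\subset O$ with
\[
K_n\supset K_{n-1}\cup L_n,\qquad g_n=g_{n-1}\ \text{on } K_{n-1},\qquad \vol(\cV\setminus g_n(K_n))<1/n.
\]
The limit of $g_n|O$ is then the required embedding.

Let $W=\cV\setminus g_{n-1}(K_{n-1})$. Each component of $W$ is either all of $\cV$ or has a boundary point in $g_{n-1}(K_{n-1})$, so it meets the open set $g_{n-1}(O)$. By Vitali's covering theorem there is a finite disjoint union $Q\subset W$ of small closed balls with $\vol(W\setminus Q)<1/n$. Shrinking these balls and moving their centers within the components of $W$, we obtain a diffeomorphism $g$, compactly supported in $W$, with $g(Q)\subset g_{n-1}(O)$. Put $g_n=g^{-1}\circ g_{n-1}$ and $K_n=K_{n-1}\cup L_n\cup g_n^{-1}(Q)$.
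\end{proof}

\subsection{Proof of Theorem~\ref{ThmA}}

Apply Lemma~\ref{lem:full} to a union of $\ell$ disjoint open balls in the interior of $\cM$. This gives $\ell$ disjoint connected open subsets $U_1,U_2,\dots$ of the interior whose union has full volume. If $\cM$ has boundary, regard it as a domain in its double, with any smooth extension of the metric. By Theorem~\ref{ThmB} for $U_i$ we get a diffeomorphism $f_i$ with $\|f_i-\id\|_{C^{r+i}}\le2^{-i}\ve$.

Let $F=f_i$ on $U_i$ and $F=\id$ elsewhere. Then $F-\id=\sum_i(f_i-\id)$, and the series converges in every $C^j$ norm. Hence $F$ is $C^\infty$ and $\|F-\id\|_{C^r}\le\ve$. We may assume that $\ve$ is small, so that $F$ is a diffeomorphism. It preserves each $U_i$, and therefore $\cM$. Properties (1)--(3) follow from those of the $f_i$. \qed

\section{Construction and Proof of Theorem~\ref{ThmB}}

\subsection{The Start-up Flow}\label{sec:flow}

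Put $k=m-3\ge2$ and $\TT=\RR/\ZZ$. With $E_{ij}$ the matrix units, let
\[
J_k=(I+2E_{k-1,k})\cdots(I+2E_{1,2})=I+2\sum_{i<k}E_{i,i+1},\qquad B_k=J_k^{T}J_k\in SL(k,\ZZ).
\]
The matrix $B_k$ is positive definite and tridiagonal, with diagonal $(1,5,\dots,5)$ and entries $2$ next to the diagonal. Expansion along the first row gives $\det(B_k-I)=-2^k(k-1)\ne0$, so $B_k$ is hyperbolic. Let $v$ be an eigenvector for its largest eigenvalue. The tridiagonal form forces $v_1\neq0$, and we normalize $v_1=1$.

Let $B$ be a power of $B_k$, with $Bv=\eta v$, and then let $A$ be an even power of $B_2=\left(\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\right)$, with eigenvalues $\lambda^{\pm1}$, such that
\begin{equation}\label{eq:const}
\eta>6C_0^3,\qquad \lambda>K:=2\max\{\|B\|,\|B^{-1}\|\}.
\end{equation}
Here $C_0\ge1$ is the constant in~\eqref{eq:C0} below. It comes from one fixed flow on $\TT^2$ and does not depend on any other choice.

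Let $e_\pm$ be orthonormal vectors with $Ae_\pm=\lambda^{\pm1}e_\pm$. Since $B_2^2\equiv I \pmod 4$, the automorphism $A$ of $\TT^2$ fixes the point $p=(\frac14,0)$ and each of the four points of $S=\{x\in\TT^2:2x=0\}$. It acts on
\[
\Sigma=(\TT^2\setminus S)/\pm\id,
\]
which is a sphere with four punctures. We regard functions on $\Sigma$ as even functions on $\TT^2\setminus S$. For a smooth function $\tau$ on $\Sigma$ with $\inf\tau>0$, define
\[
\cN_\tau=(\Sigma\times\TT^k\times\RR)\big/\big\{(x,y,s+\tau(x))\sim(Ax,By,s)\big\}.
\]
This connected $m$-manifold carries the vector field $\p_s$, which preserves the volume $dx\,dy\,ds$. For $\tau\equiv1$ we write $\cN$, call the last coordinate $t$, and denote the vector field and the volume by $X_0$ and $\omega$.

\begin{lem}\label{lem:embed}
The manifold $\cN$ embeds in $\RR^m$.
\end{lem}

\begin{proof}
We write $\simeq$ for smooth isotopy through embeddings.

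\emph{Step 1: there is an embedding $\iota:\Sigma\to\RR^2$ with $\iota\circ A\simeq\iota$.}
Adding a circle of directions at each puncture turns $\Sigma$ into a disk with three holes, which we place in $\RR^2$. Being linear, $A$ extends to an orientation preserving diffeomorphism of this compact surface that preserves each boundary circle. Orientation preserving circle diffeomorphisms are isotopic to the identity, so $A$ extends further to an orientation preserving diffeomorphism $\bar A$ of $\RR^2$. Any such map is isotopic to the identity: after a translation $\bar A(0)=0$, and $\bar A(t\,\cdot)/t$ joins $\bar A$ to an element of the connected group $GL^+(2,\RR)$.

\emph{Step 2: there is an embedding $e:\RR^2\times\TT^k\to\RR^{k+2}$ with $e\circ(\id\times B)\simeq e$.}
Start with coordinates $(u_1,u_2,y_1,\dots,y_k)$. Let $P_i$ be the embedding that replaces the pair $(u_i,y_i)\in\RR\times\TT$ by
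\[
(u_{i+2},u_i')=\exp(u_i)\,(\cos2\pi y_i,\sin2\pi y_i)\in\RR^2
\]
and keeps the other coordinates. Put $e=P_k\circ\dots\circ P_1$. The matrices $T\in SL(k,\ZZ)$ with $e\circ(\id\times T)\simeq e$ form a group. It therefore suffices to treat $T=I+2E_{ij}$ with $|i-j|=1$, that is, $y_i\mapsto y_i+2y_j$.

The consecutive substitutions $P_i$ and $P_j$ involve disjoint sets of coordinates, so they can be made in either order. Thus $e=e''\circ P_i\circ e'$, where $e'$ and $e''$ are embeddings and $e'$ consists of the substitutions that precede both $P_i$ and $P_j$. Since $e'$ does not involve $y_i$ or $y_j$, we have
\[
e\circ(\id\times T)=e''\circ R\circ P_i\circ e',
\]
where $R$ rotates $(u_{i+2},u_i',u_j)\in\RR^3$ about the last axis through the angle $4\pi y_j$. As $y_j$ runs over $\TT$, these rotations form a contractible loop in $SO(3)$, because $\pi_1(SO(3))=\ZZ/2\ZZ$. Hence $R$ is isotopic to the identity.

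\emph{Step 3.}
By the first two steps there is a smooth family of embeddings $\Psi_t:\Sigma\times\TT^k\to\RR^{m-1}$, constant for $t$ near $0$ and near $1$, with $\Psi_0=e\circ(\iota\times\id)$ and $\Psi_1=\Psi_0\circ(A\times B)$. The map $(x,y,t)\mapsto(\Psi_t(x,y),t)$ embeds $\cN$ in $\RR^{m-1}\times\TT$, which embeds in $\RR^m$ by polar coordinates.
\end{proof}

\begin{prop}\label{prop:flow}
Let $U\subset\cM$ be as in Theorem~\ref{ThmB}. There exist an open set $U_0\subset U$ of full volume in $U$, a $C^\infty$ vector field $X$ on $\cM$ vanishing outside $U_0$, and a diffeomorphism $U_0\to\cN_{\tau_0}$ that carries $X$ to $\p_s$ and the volume to a constant multiple of $dx\,dy\,ds$. The smooth function $\tau_0$ on $\Sigma$ satisfies
\begin{equation}\label{eq:roof}
\inf\tau_0>0,\qquad \tau_0=1\ \text{near } p,\qquad \|\nabla\tau_0(x)\|\le C\,\dist(x,S)^{-6}.
\end{equation}
\end{prop}

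\begin{proof}
By Lemma~\ref{lem:embed}, $\cN$ embeds in a coordinate ball of $U$. By Lemma~\ref{lem:full} it is then diffeomorphic to an open set $U_0$ of full volume in $U$. By Theorem~\ref{thm:GS} we may identify $U_0$ with $\cN$ so that the volume is a constant multiple of $\omega$.

Let $\cL$ be the mapping torus of $B$, and let $\delta=1/(10\lambda)$. For each $o\in S$, the formula
\[
A^t(x-o)=\delta\sqrt\rho\,(\cos\theta\,e_++\sin\theta\,e_-)
\]
defines coordinates $\rho\in(0,1)$, $\theta\in\RR/\pi\ZZ$, $(y,t)\in\cL$ on an open subset of $\cN$, which we call an \emph{end}. For $t\in[0,1]$ its points satisfy $\|x-o\|<1/10$. So the four ends are disjoint, and the complement of $\{\rho<\rho_0\}$ in $\cN$ is compact for every $\rho_0>0$. On an end, $\omega=\frac{\delta^2}2\,d\rho\,d\theta\,dy\,dt$ and
\[
X_0=\rho V+W,\quad\text{where}\quad V=2\log\lambda\,\cos2\theta\,\p_\rho,\quad W=\p_t-\log\lambda\,\sin2\theta\,\p_\theta .
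\]
For a smooth function $w$ on $[0,1]$ with $w(\rho)=\rho$ on $[\frac12,1]$, put
\[
X_w=w(\rho)V+w'(\rho)W\ \text{ on the ends},\qquad X_w=X_0\ \text{ elsewhere in }\cN.
\]

Fix a smooth nondecreasing function $\kappa$ with $\kappa=0$ on $[0,\frac14]$ and $\kappa=1$ on $[\frac12,\infty)$. For $n\ge1$ let $w_n(\rho)=\rho\,\kappa(n\rho)$. Then $w_n'\ge w_n$ on $[0,1]$. The field $X_{w_n}$ has compact support in $U_0$, so it extends by zero to a smooth field on $\cM$. Choose $c_n>0$ with
\[
\sum_n c_n=1,\qquad \sum_n c_n\big(\|X_{w_n}\|_{C^n(\cM)}+\|w_n\|_{C^n}\big)<\infty,
\]
and put $X=\sum_n c_nX_{w_n}$ and $w=\sum_n c_nw_n$. Then $X$ is $C^\infty$ on $\cM$, vanishes outside $U_0$, and equals $X_w$ on $U_0$. Moreover $w$ is smooth on $[0,1]$, $w(0)=0$, and $w'\ge w>0$ on $(0,1]$.

Let $\Phi$ be the diffeomorphism of $\cN$ that replaces $\rho$ by $w(\rho)$ on the ends and is the identity elsewhere. Let $g=(w^{-1})'(\rho)$ on the ends and $g=1$ elsewhere. The formulas above give
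\[
\Phi_*X=X_0/g,\qquad \Phi_*\omega=g\,\omega .
\]
For $t\in[0,1]$ the function $g$ depends only on $(x,t)$. The substitution $s=\int_0^tg(x,t')\,dt'$ therefore turns $X_0/g$ into $\p_s$, $g\,\omega$ into $dx\,dy\,ds$, and $\cN$ into $\cN_{\tau_0}$ with $\tau_0(x)=\int_0^1g(x,t)\,dt$.

Clearly $\tau_0\ge1/\max w'$, and $\tau_0(x)=1$ when $\dist(x,S)\ge1/10$. Since $w'\ge w$,
\[
|(w^{-1})''(\rho)|=\frac{|w''|}{(w')^3}\big(w^{-1}(\rho)\big)\le C\rho^{-3}.
\]
On the ends, for $t\in[0,1]$, we have $\rho\ge\dist(x,S)^2$ and $\nabla_x\rho$ is bounded. This proves~\eqref{eq:roof}.
\end{proof}

\subsection{The Perturbation and Its Return Map}\label{sec:pert}

The flow of $X$ preserves the volume of $\cM$. Let $\varphi$ be its time-$\nu$ map, where $\nu\in(0,\inf\tau_0)$ is irrational. Rescaling $s$, we identify $U_0$ with $\cN_\tau$, where $\tau=\tau_0/\nu>1$, so that $\varphi(x,y,s)=(x,y,s+1)$. Let
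\[
D=\Sigma\times\TT^k\times[0,1)\subset U_0 .
\]

Fix once and for all a non-zero smooth $1$-periodic function $\alpha$ on $\RR$ that vanishes near the integers. Let $\psi^t$ be the flow on $\TT^k\times\RR$ of the vector field
\[
Y=\alpha'(s)\sin(2\pi y_1)\,\p_v-2\pi\alpha(s)\cos(2\pi y_1)\,\p_s ,
\]
where $\p_v=\sum_i v_i\p_{y_i}$. Since $v_1=1$, this field is divergence free. Its flow commutes with $s\mapsto s+1$ and fixes the points with $s$ near an integer. Choose a smooth even function $\chi:\TT^2\to[0,1]$ that vanishes near $S\cup\{p\}$ and satisfies $\int\chi^2\ge\frac12$. For small $\sigma>0$ define
\[
h(x,y,s)=\big(x,\psi^{\sigma\chi(x)}(y,s)\big)\ \text{ on } D,\qquad h=\id\ \text{ on }\cM\setminus D,\qquad f=\varphi\circ h .
\]
The map $h$ is a volume preserving diffeomorphism with compact support in the interior of $D$, and $h\to\id$ in $C^\infty$ as $\sigma\to0$.

Consider the skew product on $\Sigma\times\TT^k\times\RR$ given by
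\begin{equation}\label{eq:G}
G(x,y,s)=\big(Ax,\,By',\,s'-\tau(x)\big),\qquad\text{where }(y',s')=\psi^{\sigma\chi(x)}(y,s).
\end{equation}
Write $z+j$ for the point $z$ with $j\in\ZZ$ added to its last coordinate, so that $G(z+j)=G(z)+j$. The $f$-orbit of $z=(x,y,s)\in D$ passes through the points $(x,y',s'+j)$, $j=1,2,\dots$, until it first returns to $D$. The return time is the least integer $n$ with $s'+n\ge\tau(x)$, and
\begin{equation}\label{eq:return}
f^n(z)=G(z)+n .
\end{equation}
Thus $G$, with $s$ taken modulo $1$, is the first return map of $f$ to $D$. Every orbit in $U_0$ meets $D$.

Formula~\eqref{eq:G} also defines a map of $(\TT^2\setminus S)\times Z_q$ for each $q\ge1$, where $Z_q=\TT^k\times(\RR/q\ZZ)$. We denote it again by $G$.

\subsection{Ergodicity}\label{sec:erg}

\begin{prop}\label{prop:skew}
Let $Z$ be a flat torus. Let $G(x,z)=(Ax,G_x(z))$ be a smooth map of $(\TT^2\setminus S)\times Z$ whose fiber maps $G_x$ are volume preserving diffeomorphisms. Assume that
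\begin{enumerate}
\item[(a)] $G_x$ and $G_x^{-1}$ are $K$-Lipschitz, where $K<\lambda$;
\item[(b)] $\|\p_xG_x(z)\|\le C\,\dist(x,S)^{-6}$;
\item[(c)] $G_x=G_p$ for all $x$ near $p$, and $G_p$ is ergodic.
\end{enumerate}
Then $G$ is ergodic.
\end{prop}

\begin{proof}
Let $\phi\in L^2$ be $G$-invariant with mean zero, and put $\phi_x=\phi(x,\cdot)\in L^2(Z)$. With $G_x^n=G_{A^{n-1}x}\circ\dots\circ G_x$, we have $\phi_x=\phi_{A^nx}\circ G_x^n$ for almost every $x$. Since $A$ is ergodic, $\int\phi_x=0$ and $\|\phi_x\|=\|\phi\|$ for almost every $x$, all volumes being normalized.

\emph{Step 1: for almost every $x$, each of the maps $t\mapsto\phi_{x+te_\pm}$ from $[-1,1]$ to $L^2(Z)$ agrees almost everywhere with a continuous map.}
The inverse of $G$ also satisfies (a) and (b), so it suffices to consider $e_-$. For almost every $x$, the segment $x+[-1,1]e_-$ misses $S$ and, by the Borel--Cantelli lemma, $\dist(A^nx,S)\ge1/n$ for all large $n$. For such $x$ and $|t|\le1$ define
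\[
H^n_{x,t}=(G^n_x)^{-1}\circ G^n_{x+te_-}.
\]
For large $n$ the segment from $A^nx$ to $A^nx+\lambda^{-n}te_-$ stays at distance at least $1/(2n)$ from $S$. So (a) and (b) give
\[
\dist_{C^0}(H^{n+1}_{x,t},H^n_{x,t})\le K^{n+1}\,\dist_{C^0}\big(G_{A^nx+\lambda^{-n}te_-},G_{A^nx}\big)\le CK^{n+1}(2n)^6\lambda^{-n}.
\]
This is summable. Hence $H^n_{x,t}(z)$ converges uniformly in $(t,z)$ to a continuous function $H_{x,t}(z)$, and each map $H_{x,t}$ preserves the volume. Approximating $\phi_x$ by continuous functions, we see that $\phi_x\circ H^n_{x,t}\to\phi_x\circ H_{x,t}$ in $L^2(Z)$, and that the limit is continuous in $t$.

Now fix $t$. By invariance of $\phi$ and of the volume,
\[
\int\|\phi_{x+te_-}-\phi_x\circ H^n_{x,t}\|^2\,dx=\int\|\phi_{x+\lambda^{-n}te_-}-\phi_x\|^2\,dx .
\]
The right side tends to $0$, because translations act continuously on $L^2$. Thus $\phi_{x+te_-}=\phi_x\circ H_{x,t}$ for almost every $x$. Fubini's theorem completes Step 1.

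\emph{Step 2: $\phi=0$.}
Write $\phi[u,t]=\phi_{p+ue_++te_-}$, where $(u,t)$ ranges over a small square centered at $0$ on which the fiber map equals $G_p$. By Step 1 and Fubini's theorem, for almost every $(u,t)$ the limits
\[
\phi^+=\lim_{n\to\infty}\phi[u,\lambda^{-n}t],\qquad \phi^-=\lim_{n\to\infty}\phi[\lambda^{-n}u,t]
\]
exist in $L^2(Z)$, have mean zero, and have norm $\|\phi\|$. The $A$-orbit from $(\lambda^{-n}u,t)$ to $(u,\lambda^{-n}t)$ stays in the square. So for almost every $(u,t)$ we also have
\[
\phi[\lambda^{-n}u,t]=\phi[u,\lambda^{-n}t]\circ G_p^n\qquad\text{for all } n\ge0 .
\]
Fix one such $(u,t)$. Then $\phi^+\circ G_p^n\to\phi^-$ in $L^2(Z)$, which implies $\phi^-\circ G_p=\phi^-$. By (c) we get $\phi^-=0$, and hence $\|\phi\|=0$.
\end{proof}

\begin{prop}\label{prop:erg}
If $\sigma$ is small enough, then for every $q\ge1$ the map~\eqref{eq:G} is ergodic on $(\TT^2\setminus S)\times Z_q$, and $f^q|U_0$ is ergodic.
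\end{prop}

\begin{proof}
Take $\sigma$ so small that $\psi^t$ is $2$-Lipschitz for $|t|\le\sigma$. Then (a) holds by~\eqref{eq:const}, and (b) holds by~\eqref{eq:roof}. For $x$ near $p$ the fiber map is $(y,s)\mapsto(By,s-1/\nu)$. This is the product of a mixing automorphism and an irrational rotation of $\RR/q\ZZ$, so (c) holds. Thus $G$ is ergodic by Proposition~\ref{prop:skew}.

Define $\pi:\Sigma\times\TT^k\times\RR\to U_0$ by $\pi(z+j)=f^j(z)$ for $z\in D$ and $j\in\ZZ$. By~\eqref{eq:return},
\[
\pi(G(z+j))=\pi\big(f^n(z)+(j-n)\big)=f^j(z),
\]
so $\pi\circ G=\pi$. If $\phi$ is an $f^q$-invariant function, then $\phi\circ\pi$ is $G$-invariant and $q$-periodic in $s$. It is therefore constant almost everywhere. Hence $\phi$ is constant almost everywhere on $\bigcup_jf^j(D)=U_0$.
\end{proof}

\subsection{Positive Central Lyapunov Exponent}\label{sec:exp}

In this subsection $G$ acts on $(\TT^2\setminus S)\times Z_1$, and $|\cdot|$ is the flat norm on tangent vectors. Let $\cE$ be the constant plane field spanned by $\p_v$ and $\p_s$.

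The field $Y$ is tangent to $\cE$. Since $v_1=1$, the projection $(y,s)\mapsto(y_1,s)$ sends $\p_v$ to $\p_{y_1}$, and it sends $\psi^t$ to the Hamiltonian flow of $\alpha(s)\sin2\pi y_1$ on $\TT^2$. So in the basis $(\p_v,\p_s)$ the matrix of $d\psi^t|\cE$ is the Jacobian matrix $I+(a_{ij}^t)$ of this fixed two-dimensional flow, and it has determinant one. The entry $a^t_{11}$ is the $y_1$-derivative of a periodic function, and $a_{11}^t=2\pi t\,\alpha'(s)\cos2\pi y_1+O(t^2)$. Hence there is $C_0\ge1$, depending only on $\alpha$, such that for all small $t\ge0$,
\begin{equation}\label{eq:C0}
|a^t_{ij}|\le C_0t,\qquad \int_{\TT^2} a^t_{11}=0,\qquad \int_{\TT^2}(a_{11}^t)^2\ge 2t^2/C_0 .
\end{equation}

\begin{prop}\label{prop:exp}
If $\sigma$ is small enough, then at almost every point each non-zero tangent vector $\xi$ satisfies
\[
\liminf_{n\to\infty}\frac1n\log|dG^{n}\xi|>0\qquad\text{or}\qquad \liminf_{n\to\infty}\frac1n\log|dG^{-n}\xi|>0 .
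\]
\end{prop}

\begin{proof}
The map $G$ differs from the linear map $(x,y,s)\mapsto(Ax,By,s)$ by a displacement along $\cE$. So $dG$ preserves $\cE$, and on the quotient $\RR^m/\cE=\RR^2\oplus(\RR^k/\RR v)$ it acts as the constant hyperbolic map induced by $A\oplus B$. This settles the case $\xi\notin\cE$.

It remains to show that the two Lyapunov exponents $\mu_1\ge\mu_2$ of the bounded cocycle $dG|\cE$ are positive. With $a_{ij}=a_{ij}^{\sigma\chi(x)}(y_1,s)$ and $\gamma=C_0\sigma$, we have
\[
dG|\cE=\begin{pmatrix}\eta&0\\0&1\end{pmatrix}\begin{pmatrix}1+a_{11}&a_{12}\\a_{21}&1+a_{22}\end{pmatrix},
\qquad |a_{ij}|\le\gamma,\quad\int a_{11}=0,\quad\int a_{11}^2\ge\frac{\sigma^2}{C_0}.
\]
The determinant is $\eta$, so $\mu_1+\mu_2=\log\eta$. It suffices to prove that $\mu_1<\log\eta$.

The image of the vector $(1,\beta)$ is $\eta(1+a_{11}+a_{12}\beta)\cdot(1,\beta')$, where
\[
\beta'=\frac{a_{21}+(1+a_{22})\beta}{\eta\,(1+a_{11}+a_{12}\beta)} .
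\]
Assume $\gamma\le0.1$, and recall that $\eta>6$. If $|\beta|\le3\gamma/\eta$, then $|\beta'|\le2\gamma/(0.8\,\eta)\le3\gamma/\eta$. So the cone $\{|\beta|\le3\gamma/\eta\}$ is invariant. At each step the first coordinate of a vector in this cone is multiplied by a positive factor that is at most $\eta(1+a_{11}+3\gamma^2/\eta)$. The cone contains a basis of $\cE$, and $G$ is ergodic, so Birkhoff's theorem gives
\begin{align*}
\mu_1-\log\eta&\le\int\log\Big(1+a_{11}+\frac{3\gamma^2}\eta\Big)
=\frac{3\gamma^2}\eta-\frac12\int a_{11}^2+O(\sigma^3)\\
&\le\Big(\frac{3C_0^2}{\eta}-\frac1{2C_0}\Big)\sigma^2+O(\sigma^3).
\end{align*}
By~\eqref{eq:const} this is negative for small $\sigma>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmB}}

Choose the irrational number $\nu$ so small that $\|\varphi-\id\|_{C^r}<\ve$. Then choose $\sigma>0$ so small that $\|f-\id\|_{C^r}<\ve$ and Propositions~\ref{prop:erg} and~\ref{prop:exp} apply. The $C^\infty$ diffeomorphism $f$ preserves the volume and is the identity outside $U_0$. This gives (1).

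Suppose that zero is a Lyapunov exponent of $f$ at a typical point $z\in D$. By Oseledets' theorem there is a vector $\xi\ne0$ at $z$ with $\frac1j\log\|df^j\xi\|\to0$ as $j\to\pm\infty$, where $\|\cdot\|$ is the Riemannian norm. The $n$-th return to $D$ happens at a time $j_n=O(|n|)$, by the theorems of Kac and Birkhoff. Almost every orbit avoids $\p D$, so the return times are locally constant and $df^{j_n}\xi=dG^n\xi$. By recurrence, the orbit of $z$ visits some compact subset of the interior of $D$ infinitely often in both directions of time, and on that set the norms $\|\cdot\|$ and $|\cdot|$ are comparable. Hence $\frac1n\log|dG^n\xi|$ tends to $0$ along a sequence $n\to+\infty$ and along a sequence $n\to-\infty$. This contradicts Proposition~\ref{prop:exp}. Every orbit in $U_0$ meets $D$, and $U_0$ has full volume in $U$, so (2) follows.

Finally, all powers of $f|U$ are ergodic by Proposition~\ref{prop:erg}. Theorem~\ref{thm:Pesin} gives (3). \qed

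\begin{remark}
The hypothesis $m\ge5$ is what provides a hyperbolic automorphism $B$ of $\TT^{m-3}$ and its expanding direction $v$. Like~\cite{CHY}, our construction does not cover dimensions $2$, $3$ and $4$.
\end{remark}

\end{document}
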